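\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{defi}{Definition}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Sharp existence conditions for the steady rotating Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study solutions without recirculation of the Prandtl-type equation that models a steady western boundary current. Dalibard and Paddick stated a global existence theorem when a parameter $\Lambda$, which compares inertia with rotation, stays above $2$. We show that the exact threshold is $\Lambda\geq(27/4)^{1/3}$, equality included, and that solutions are unique without any assumption on their rate of decay. We prove local and global existence under bounds on the inflow profile, with optimal constants. Such bounds cannot be omitted: narrow jets break down at a finite latitude for every value of $\Lambda$, so the earlier global statement has to be corrected.
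\end{abstract}

\section{Introduction}

This article is concerned with solutions satisfying $v>0$ of the steady rotating Prandtl equation
\be\label{pr}
\left\{\begin{array}{rcl}
\lambda_0\nu(y)(u\p_\xi v+v\p_yv)-\nu(y)^2\p_\xi^2v&=&\psi^0(y)-\psi\\
(u,v)&=&(-\p_y\psi,\p_\xi\psi)\\
v|_{y=0}&=&v_0(\xi)\\
\psi|_{\xi=0}=v|_{\xi=0}&=&0\\
\lim_{\xi\to+\infty}\psi(\xi,y)&=&\psi^0(y),
\end{array}\right.
\ee
posed for $\xi>0$ and $0<y<Y\leq+\infty$. Here $\lambda_0>0$ is a constant, and $\nu,\psi^0\in C^2([0,Y))$ are positive. The system describes an oceanic current along a western coast. The variable $y$ is the latitude, $\xi$ is the rescaled distance to the coast, and $\psi^0$ is the trace of the interior stream function. If the coast is the graph of $\chi$, then $\nu=1+(\chi')^2$. A derivation is given in \cite{DP}.

For the classical stationary Prandtl equation, Ole\u{\i}nik \cite{OS} constructed solutions with $v>0$ by means of the von Mises transform. They are global when the pressure gradient is favourable. When it is adverse, they may end at a point where the wall shear vanishes \cite{DM,SWZ}. In \eqref{pr} the forcing $\psi^0-\psi$ is favourable, and we shall see that the obstructions to existence come from the outer edge of the layer.

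We use throughout the notation
$$
z=\psi^0(y)-\psi,\qquad \psi_0(\xi)=\int_0^\xi v_0,\qquad z_0=\psi^0(0)-\psi_0,
$$
$$
\Lambda(y)=\frac{\lambda_0(\psi^0)'(y)}{\nu(y)^{1/3}},\qquad \Lambda_c=\Big(\frac{27}4\Big)^{1/3}.
$$

\subsection{Earlier work on equation \eqref{pr}}

When $\nu\equiv1$ and $\psi^0$ is affine, $\Lambda$ is constant and the ansatz $\psi=\psi^0(y)\phi(\xi)$ leads to
$$
\phi'''=\Lambda\big((\phi')^2-\phi\phi''\big)+\phi-1 .
$$
This equation was studied by Ierley and Ruehr \cite{IR}; see also \cite{Ped}, and \cite{Troy,Chen} for rigorous existence results. The decaying solutions of its linearisation at $\phi=1$ oscillate exactly when $\Lambda<\Lambda_c$.

The closest work to ours, and the only existence result we know for \eqref{pr} with general data, is that of Dalibard and Paddick \cite[Theorem 1.1]{DP}. They introduced the polynomial
$$
P_y(k)=\nu(y)^2k^3-\lambda_0\nu(y)(\psi^0)'(y)k^2+1 .
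$$
On $(0,\infty)$, the function $P_y(k)/k^2$ is strictly convex, with minimum $\nu^{4/3}(\Lambda_c-\Lambda)$ at $m(y)=2^{1/3}\nu(y)^{-2/3}$. So $P_y$ has positive roots if and only if $\Lambda(y)\geq\Lambda_c$. We then call them $a(y)$ and $b(y)$, with $a\leq m\leq b$.

The theorem of \cite{DP} assumes $\inf\Lambda>2$, $v_0\in W^{2,\infty}$, and
\be\label{DPdata}
\nu(0)^2v_0''+\psi^0(0)=O(\xi^2)\ \text{ as }\xi\to0,\qquad v_0\sim a(0)z_0\ \text{ as }\xi\to\infty .
\ee
It asserts that a solution with $v>0$ exists on the whole interval. Uniqueness is obtained among solutions with prescribed behaviour at $\xi=0$ and $\xi=\infty$. The authors note the gap between $2$ and $\Lambda_c$, and support the necessity of a threshold by heuristic and numerical evidence. The later works known to us treat other models, such as the unsteady equation with analytic data \cite{WW} and a linear model with bathymetry \cite{DG}.

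\subsection{Main results}

We call a solution \emph{classical} in a region if $\psi$ and $v$ are $C^1$ and $\p_\xi^2v$ is continuous there. Our first result shows that below $\Lambda_c$ the current vanishes at points arbitrarily far from the coast.

\begin{theo}\label{th:nec}
Let $I$ be an open interval. Let $\psi$ be a classical solution of the first two lines of \eqref{pr} in $[\xi_0,\infty)\times I$, with $\psi(\xi,y)\to\psi^0(y)$ as $\xi\to\infty$ for each $y\in I$. If $v$ has no zero in this set, then $\Lambda\geq\Lambda_c$ on $I$.
\end{theo}

\begin{defi}
An \emph{inflow profile} is a continuous function $v_0$ on $[0,\infty)$, positive on $(0,\infty)$ and differentiable at $0$, such that $v_0(0)=v_0(\infty)=0$, $v_0'(0)>0$ and $\int_0^\infty v_0=\psi^0(0)$.

A \emph{positive solution} on $[0,Y_1)$ is a solution of \eqref{pr} that is classical and has $v>0$ for $\xi>0$, $0<y<Y_1$, with $\psi$ and $v$ continuous on $[0,\infty)\times[0,Y_1)$. The limit in \eqref{pr} is only required pointwise in $y$.
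\end{defi}

In view of Theorem \ref{th:nec}, \textbf{we assume in the next three theorems that $\Lambda\geq\Lambda_c$ on $[0,Y)$}, and $v_0$ denotes an inflow profile.

\begin{theo}\label{th:loc}
There is $Y^*\in[0,Y]$ such that, for $0<Y_1\leq Y$, a positive solution on $[0,Y_1)$ exists if and only if $Y_1\leq Y^*$. This solution is unique, and the following hold.
\begin{enumerate}[(i)]
\item Suppose that $\limsup_{\xi\to\infty}v_0/z_0<b(0)$, or more generally that $(v_0-b(0)z_0)/z_0^2\to-\infty$. Then $Y^*>0$, and for all small $y>0$,
\be\label{asym}
v(\xi,y)\sim a(y)\big(\psi^0(y)-\psi(\xi,y)\big)\quad\text{as }\xi\to\infty .
\ee
\item If $\liminf_{\xi\to\infty}v_0/z_0>b(0)$, then $Y^*=0$.
\item For $y$ in a compact subset of $(0,Y^*)$, the functions $u$, $v$, $\nabla v$, $\p_\xi^2v$ are bounded. Moreover $|u|\leq C\psi$ and $\p_\xi v\geq c>0$ near $\xi=0$, and $cz\leq v\leq Cz$ for $\xi\geq1$.
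\item If $0<Y^*<Y$, then $\p_\xi v$ stays bounded away from zero near the wall as $y\uparrow Y^*$, and
$\liminf_{y\uparrow Y^*}\sup_{\{\xi\,:\,z<\delta\}}v/z\geq b(Y^*)$ for every $\delta>0$.
\end{enumerate}
\end{theo}

We write $f_\pm=\max(\pm f,0)$. The global result is the following.

\begin{theo}\label{th:glob}
Let $k>0$ be a locally Lipschitz function on $[0,Y)$ such that
\be\label{condk}
P_y(k(y))+\lambda_0\nu\psi^0\,k\,(k')_-\leq0\quad\text{for almost every }y.
\ee
If $v_0\leq k(0)z_0$, then $Y^*=Y$, $v\leq kz$, and \eqref{asym} holds for all $y>0$. In particular, $Y^*=Y$ and \eqref{asym} holds for all $y>0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $v_0\leq(\inf b)\,z_0$, and
\be\label{order}
a(y_1)\leq b(y_2)\quad\text{whenever }y_1\leq y_2;
\ee
\item $v_0\leq m(0)z_0$, and $\Lambda\geq\Lambda_c+\frac23\lambda_0\psi^0\nu^{-4/3}(\nu')_+$.
\end{enumerate}
\end{theo}

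The last two theorems show that restrictions on both the profile and the coast are needed.

\begin{theo}\label{th:break}
\begin{enumerate}[(i)]
\item Every inflow profile satisfies
\be\label{life}
\int_0^\infty\psi_0^3v_0^2\,d\xi\ \int_0^{Y^*}\frac{\nu(y)}{\psi^0(y)^6}\,dy\leq\frac{\lambda_0}{18}.
\ee
\item For every constant $k>b(0)$ and every $Y_1\in(0,Y)$, there is a smooth inflow profile in $W^{2,\infty}$ that satisfies \eqref{DPdata} and $v_0\leq kz_0$, and for which $Y^*<Y_1$.
\item Assume \eqref{order}, and let $v_0/z_0$ be bounded. There is $\mu^*\in(0,\infty)$ such that the profile $\mu v_0(\mu\xi)$, $\mu>0$, has $Y^*=Y$ if and only if $\mu\leq\mu^*$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:coast}
Fix $\lambda_0>0$, $\Lambda_0\geq\Lambda_c$ and $N\geq1$, and let $\hat a\leq\hat b$ be the positive roots of $k^3-\Lambda_0k^2+1$. Let $\nu$ be smooth and nondecreasing, equal to $1$ on $[0,1]$ and to $N$ on $[1+h,\infty)$. Define $\psi^0$ by $\psi^0(0)=1$ and $\Lambda\equiv\Lambda_0$.
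\begin{enumerate}[(i)]
\item If $N\leq(\hat b/\hat a)^{3/2}$, then $Y^*=\infty$ for every $h>0$ and every inflow profile with $v_0\leq\hat az_0$.
\item If $N>(\hat b/\hat a)^{3/2}$, there is $h_0>0$ such that, for $h<h_0$, every inflow profile has $Y^*<2$.
\end{enumerate}
\end{theo}

\begin{rmk}\leavevmode
\begin{itemize}
\item Suppose that $\nu$ is nonincreasing, as for a straight coast. By Theorems \ref{th:nec} and \ref{th:glob}(b), \emph{some inflow profile has a global positive solution if and only if $\Lambda\geq\Lambda_c$ everywhere}. For constant $\nu$ and $\Lambda$, the constant $b$ in Theorem \ref{th:glob}(a) is optimal, by Theorem \ref{th:break}(ii).

\item No corner condition is imposed, and the rate \eqref{asym} is produced by the equation rather than assumed at $y=0$. The profiles satisfying \eqref{DPdata} fall under Theorem \ref{th:loc}(i) as soon as $\Lambda(0)>\Lambda_c$.

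\item Theorem \ref{th:break} contradicts the global assertion of \cite[Theorem 1.1]{DP}, where the size of $v_0$ is not restricted. For rapidly decaying solutions this can be checked directly. Multiply \eqref{pr} by $\psi^3$ and integrate in $\xi$. By the Cauchy--Schwarz inequality, $J=\int\psi^3v^2d\xi$ satisfies
$$
\lambda_0\nu J'=3\nu^2\int\psi v^3\,d\xi+\int\psi^3z\,d\xi\geq\frac{18\nu^2J^2}{(\psi^0)^6}.
$$
For $\lambda_0=\nu=1$ and $\psi^0=1+3y$, a global solution must therefore have $J(0)\leq5/6$, whereas \eqref{DPdata} allows $J(0)$ to be arbitrarily large. The gap lies in the proof of \cite[Corollary 3.4]{DP}. A super-solution is restarted there at successive latitudes, but the induction hypothesis does not provide the required ordering in the transition zone.

\item We do not study the regularity of derivatives at $y=0$, and we do not decide every case with $\liminf v_0/z_0\leq b(0)\leq\limsup v_0/z_0$. The existence of solutions with recirculation is not addressed.
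\end{itemize}
\end{rmk}

As in \cite{OS,DP}, we work in von Mises variables, and we take from \cite{DP} the idea of comparing $v$ with multiples of $z$ according to the sign of $P_y$. The transformed equation is a porous medium equation with a source. We first solve its Dirichlet problem, which requires no threshold, and only afterwards ask whether the outer boundary corresponds to $\xi=\infty$. This avoids the barriers for derivatives that lead to the constant $2$ in \cite{DP}.

Three tools are adapted from the theory of the porous medium equation: $L^1$ comparison and local energy estimates \cite{Vaz}, one-sided bounds obtained from scaling \cite{BC}, and moment inequalities of the kind used for waiting times in \cite{CS}; see also \cite{AC}. Sections 2--4 treat the Dirichlet problem and uniqueness. The thresholds come from the barriers of Section 5.

\subsection{Physical interpretation}

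The profiles $\mu v_0(\mu\xi)$ all carry the same transport. Theorem \ref{th:break}(iii) says that a jet which is too narrow cannot be continued without recirculation, however large $\Lambda$ is. Theorem \ref{th:coast} says the same of an abrupt bend in the coast, and its critical amplitude is exactly the one at which \eqref{order} fails. By Theorem \ref{th:loc}(iv), neither breakdown is a separation at the wall.

\section{The equation in von Mises variables and intermediate statements}

Set
$$
t=\frac1{\lambda_0}\int_0^y\nu,\qquad L(t)=\psi^0(y),\qquad \ell=L'=\frac{\lambda_0(\psi^0)'}{\nu},\qquad g=\nu^{-2}.
$$
Let $T$ be the value of $t$ at $y=Y$. We regard functions of $y$ as functions of $t$. Where $v>0$, we write $v=V(\psi,t)$ and $w=V^2$. Then
\be\label{chain}
\p_\xi v=\tfrac12w_\psi,\qquad\p_\xi^2v=\tfrac12Vw_{\psi\psi},\qquad u\p_\xi v+v\p_yv=\frac{\nu}{2\lambda_0}w_t .
\ee
With $z=L(t)-\psi$, the equation becomes
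\be\label{vm}
\Nc V:=V_t-\tfrac12(V^2)_{\psi\psi}-\frac{gz}V=0,\qquad\text{that is,}\qquad w_t-\sqrt w\,w_{\psi\psi}=2gz,
\ee
in $D=\{0<t<T,\ 0<\psi<L(t)\}$. We write $V[z,t]=V(L(t)-z,t)$ when $z$ is used as the space variable. Since $d\xi=d\psi/V$, the boundary $z=0$ corresponds to $\xi=\infty$ if and only if
\be\label{far}
\int_0^\delta\frac{dz}{V[z,t]}=+\infty\quad\text{for small }\delta>0 .
\ee

We call $V$ \emph{admissible} on $[0,T_1)$ if it has the following two properties. It is continuous on $\{0\leq t<T_1,\ 0\leq\psi<L(t)\}$ and vanishes at $\psi=0$. For $0<t<T_1$, it is a positive $C^{2,1}$ solution of \eqref{vm} in $D$ and satisfies \eqref{far}. Every positive solution of \eqref{pr} gives an admissible $V$, with initial value defined by $V_0(\psi_0(\xi))=v_0(\xi)$.

Until the end of Section 4 we assume $\ell\geq0$, except in Lemma \ref{comp}. The two propositions below are proved in Sections 3 and 4.

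\begin{propo}\label{dir}
Let $V_0\geq0$ be continuous on $[0,L(0)]$ and vanish at both ends. There is a unique positive $C^{2,1}$ solution $U$ of \eqref{vm} in $D$ that is continuous up to the parabolic boundary, equals $V_0$ at $t=0$, and vanishes at $\psi=0$ and at $z=0$. For $t$ in a compact subset of $(0,T)$, there are $c,C,\delta>0$ such that $w=U^2$ satisfies
\begin{align}
&w\geq c\psi z^2,\qquad w_{\psi\psi}\geq-C\psi^{-1/2}&&\text{for }0<\psi<L(t),\label{semi}\\
&c\leq w_\psi\leq C,\qquad|w_t|\leq Cw&&\text{for }0<\psi\leq\delta.\label{wall}
\end{align}
If $V_0$ comes from an inflow profile, then $w\geq c\psi$ near $\psi=0$, uniformly down to $t=0$.
\end{propo}

We call $U$ the \emph{Dirichlet solution}. By \eqref{semi}, for $t$ in a compact subset of $(0,T)$ and a suitable $C$,
\be\label{convex}
z\mapsto U[z,t]^2+Cz^2\quad\text{is convex and nondecreasing on }[0,L(0)/2].
\ee
Monotonicity holds because this convex function is nonnegative and vanishes at $0$.

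\begin{propo}\label{adm}
Let $V$ be admissible on $[0,T_1)$, and let $0\leq t_0<T_1$. For $0\leq\sigma<L(t_0)$,
\be\label{moment}
18\int_\sigma^{L(t_0)}(\psi-\sigma)^3V(\psi,t_0)\,d\psi\ \int_{t_0}^{T_1}\frac{dt}{(L(t)-\sigma)^6}\leq1 .
\ee
For $0<r<\min(T_1-t_0,L(0)/2)$,
\be\label{mass}
\int_0^rV[z,t_0]\,dz\leq\frac1{18}\Big(2+\max_{[t_0,t_0+r]}\ell\Big)^6r^2 .
\ee
If $V[z,0]\to0$ as $z\to0$, then $V$ coincides with the Dirichlet solution with datum $V(\cdot,0)$.
\end{propo}

Conversely, \emph{a bound $\int_0^rV[z,t]\,dz\leq Cr^2$ for all small $r$ implies \eqref{far}}. Indeed, the Cauchy--Schwarz inequality then gives $\int_r^{2r}dz/V\geq1/(4C)$.

\begin{coro}\label{equiv}
Let $U$ be the Dirichlet solution associated with an inflow profile. Let $T^*$ be the largest $T_1\in[0,T]$ such that $U$ satisfies \eqref{far} for $0<t<T_1$, and let $Y^*$ be the corresponding latitude. A positive solution of \eqref{pr} on $[0,Y_1)$ exists if and only if $Y_1\leq Y^*$. It is unique and satisfies Theorem \ref{th:loc}(iii).
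\end{coro}

\begin{proof}
By Proposition \ref{adm}, a positive solution on $[0,Y_1)$ has $V=U$. Hence $Y_1\leq Y^*$, and $\psi$ is determined as the inverse function of
$$
\xi=\Xi(\psi,t):=\int_0^\psi\frac{d\psi'}{U(\psi',t)}.
$$
Conversely, $\Xi$ is finite and continuous for $0\leq\psi<L(t)$ and $t\geq0$, because $w\geq c\psi$ near the wall. For $t<T^*$ it maps $[0,L(t))$ increasingly onto $[0,\infty)$, so it has a jointly continuous inverse $\psi(\xi,t)$. By \eqref{wall}, we may differentiate under the integral for $t>0$. This gives
\be\label{uform}
v=\p_\xi\psi=U,\qquad\p_t\psi=\frac U2\int_0^\psi\frac{w_t}{w^{3/2}}\,d\psi',\qquad\p_tv=\frac{w_t+w_\psi\,\p_t\psi}{2U}.
\ee
By \eqref{chain}, $\psi$ is a positive solution. The claims near the wall follow from \eqref{wall}, \eqref{uform} and $\p_\xi^2v=\frac12w_t-gz$.

Now let $t$ stay in a compact subset of $(0,T^*)$. For small $z$, \eqref{convex} and \eqref{mass} give
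$$
U[z,t]\leq\frac1z\int_z^{2z}\big(U[z',t]+Cz'\big)dz'\leq C'z,
$$
and $U\geq cz$ by \eqref{semi}. Around a point $(\psi,t)$ where $z=r$, consider $r^{-2}w(\psi+r\psi',t+rt')$. On a fixed small cylinder in $(\psi',t')$, this function lies between two positive constants and solves an equation of the form \eqref{vm}. The interior estimate (P2) recalled below gives $|w_\psi|+|w_t|\leq Cz$. The remaining bounds follow from \eqref{chain} and \eqref{uform}.
\end{proof}

Our comparison principle is stated in integral form.

\begin{lemma}\label{comp}
Let $\alpha<\beta\leq L$ be $C^1$ functions on $[t_0,t_1]$, and set
$$
Q=\{t_0<t<t_1,\ \alpha(t)<\psi<\beta(t)\},\qquad d=\min(\psi-\alpha,\beta-\psi).
$$
Let $V_1\geq0$ and $V_2>0$ be continuous in $Q$, and extend continuously to the open intervals at $t=t_0$ and $t=t_1$. Assume that, where they are positive, they are locally Lipschitz and have two continuous $\psi$-derivatives. Set $E=(V_1-V_2)_+$ and $F=(V_1^2-V_2^2)_+$. Suppose that $\Nc V_1\leq\Nc V_2$ almost everywhere on $\{V_1>V_2\}$, and that
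\be\label{lateral}
\lim_{r\to0}\frac1r\iint_{Q\cap\{d<r\}}F=0 .
\ee
Then $\int E(\psi,t_1)\,d\psi\leq\int E(\psi,t_0)\,d\psi$.
\end{lemma}

In particular, a sub-solution and a super-solution that are continuous and ordered on the parabolic boundary are ordered in $Q$. Condition \eqref{lateral} holds automatically along a side on which $V_1\to0$ uniformly.

\begin{proof}
Near a point where $V_1\geq V_2$, both functions are positive, hence regular. Near any other point, $E=F=0$. Since $gz/V$ decreases with $V$, Kato's inequality gives $E_t\leq\frac12F_{\psi\psi}$ in the sense of distributions. We test it with mollifications of $\varphi=\min(1,(d-\rho)_+/r)$, where $0<\rho<r$ are small. The positive part of $\varphi_{\psi\psi}$ consists of two masses $1/r$ at $d=\rho$. Therefore
$$
\Big[\int E\varphi\,d\psi\Big]_{t_0}^{t_1}\leq\frac Cr\iint_{\{d<2r\}}E+\frac1{2r}\int_{t_0}^{t_1}\big(F(\alpha+\rho,t)+F(\beta-\rho,t)\big)dt .
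$$
By \eqref{lateral}, the last integral tends to zero along a sequence $\rho\to0$. We then let $r\to0$, using $E^2\leq F$ and \eqref{lateral} for the first term.
\end{proof}

Besides the linear weak and strong maximum principles, we use two classical facts \cite{LSU,Lie}, for some exponent $\vartheta\in(0,1)$.
\begin{itemize}
\item[(P1)] Consider $f_t=A(x,t,f)f_{xx}+B(x,t)f_x+G(x,t)$ on a rectangle, with $A$ of class $C^2$ and between two positive constants, and $B,G$ of class $C^1$. For smooth initial and Dirichlet data, compatible to first order, there is a solution of class $C^{2+\vartheta,1+\vartheta/2}$ on the closed rectangle.
\item[(P2)] Suppose that $w_t-\sqrt w\,w_{\psi\psi}=G$ in a cylinder, with $0<c\leq w\leq C$ and $\|G\|_{C^1}\leq C$. Then $w$ is bounded in $C^{2+\vartheta,1+\vartheta/2}$ away from the parabolic boundary, by the Krylov--Safonov and Schauder estimates.
\end{itemize}

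\section{A priori bounds for a regularised problem}

We work on $[0,T_1]$, with $T_1<T$. Choose smooth functions $w_0^\eps\geq\eps$ converging uniformly to $w_0=V_0^2$. We take them equal to $\eps$ near $L(0)$, and to $\eps+\psi-g(0)L(0)\eps^{-1/2}\psi^2$ in a small neighbourhood of $0$. Consider
\be\label{reg}
w_t-\sqrt w\,w_{\psi\psi}=2gz,\qquad w|_{t=0}=w_0^\eps,\qquad w|_{\psi=0}=w|_{z=0}=\eps .
\ee
These data are compatible to first order. We pass to the variable $\psi/L(t)$, truncate the coefficient $\sqrt w$, and apply (P1). The maximum principle gives
$$
\eps\leq w^\eps\leq\max w_0^\eps+2T_1\max(gL),
$$
so the truncation is inactive. The derivatives $w^\eps_\psi$ and $w^\eps_t$ are continuous up to the boundary. They are $C^{2,1}$ inside, by Schauder estimates for difference quotients. All constants below are independent of small $\eps$.

\subsection{Pointwise bounds}

\textbf{Lower bounds.} The function $f=\eps+\kappa t\psi z^2$ satisfies $f_t\leq C\kappa z$ and $f_{\psi\psi}\geq-4\kappa tz$. It is thus a sub-solution for small $\kappa>0$, and
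\be\label{low}
w^\eps\geq\eps+\kappa t\psi z^2 .
\ee
In the same way,
\be\label{low0}
\kappa\psi\,\big(\tfrac12L(0)-\psi\big)_+^2
\ee
is a sub-solution for small $\kappa$.

\medskip
\noindent\textbf{Lateral boundaries.} Let $d$ stand for $\psi$ or for $z$, and let $\bar L=L(T_1)$. For $\eta>0$, set $f=\eta+B(2\bar L^{1/2}d-d^{3/2})$. Then $f\geq B\bar L^{1/2}d$, so
$$
-\sqrt f\,f_{\psi\psi}\geq\tfrac34B^{3/2}\bar L^{1/4},\qquad|f_t|\leq CB .
$$
For large $B=B(\eta)$ and small $\eps$, the function $f$ is a super-solution that lies above the data. Hence
\be\label{up}
\limsup_{\eps\to0}w^\eps\leq\eta+C_\eta\min(\psi,z).
\ee

\noindent\textbf{Initial line.} Let $0<\psi_1<L(0)$ and $\eta>0$. For large $B$ and small $\eps$, we have $|w_0^\eps(\psi)-w_0(\psi_1)|\leq\eta+B(\psi-\psi_1)^2$. If $B'$ is large enough, the functions
\be\label{init}
f^\pm=\Big(w_0(\psi_1)\pm\big(\eta+B(\psi-\psi_1)^2+B't\big)\Big)_+
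\ee
are a super-solution and a sub-solution. For large $B$, $f^-$ vanishes on the lateral boundaries. Hence $f^-\leq w^\eps\leq f^+$. For $f^-$ it suffices to take $B'=2B\sqrt{w_0(\psi_1)}$, whatever $g>0$ and $\ell\geq0$ are.

\subsection{Bounds on the derivatives}

\begin{lemma}\label{der}
The functions $w^\eps$ satisfy \eqref{semi} and \eqref{wall} on compact subsets of $(0,T_1]$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Write $w=w^\eps$, $p=w_\psi$ and $q=w_t$, and introduce the linearised operator
$$
\Mc f=f_t-\sqrt w\,f_{\psi\psi}-\frac{w_{\psi\psi}}{2\sqrt w}f .
$$
Its coefficients are bounded for fixed $\eps$, so it obeys the maximum principle. From \eqref{reg},
$$
\Mc p=-2g,\qquad\Mc q=2g\ell+2g'z,\qquad\Mc w=3gz-\tfrac12q .
$$
For a function $\theta(t)$ and a constant $\sigma$, set $X_\theta=\theta q+2\theta'w$ and $Z_\sigma=4w+(\sigma-\psi)p$. Then
\be\label{MX}
\Mc X_\theta=2\theta g\ell+2\theta''w+(6\theta'g+2\theta g')z,\qquad
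\Mc Z_\sigma=6gz+2g(L-\sigma).
\ee

\noindent\textbf{Lower bound on $q$.} Take $\theta=e^{At}-1$, with $A>\max|g'|/g$, so that $\Mc X_\theta\geq0$. On $\psi=0$ we have $q=0$. On $z=0$ we have $q=-\ell p\geq0$, because $w\geq\eps$. At $t=0$, $X_\theta=2Aw>0$. Hence $X_\theta\geq0$, which gives $q\geq-Cw/t$.

Fix a small $\tau>0$. For $t\geq\tau$, we deduce from \eqref{low} that
$$
w_{\psi\psi}=\frac{q-2gz}{\sqrt w}\geq-C\psi^{-1/2}.
$$
This proves \eqref{semi}, and shows that $p+2C\sqrt\psi$ is nondecreasing in $\psi$. Since $w$ is bounded, $p$ is bounded above for $\psi\leq L(0)/2$. Also $p(0,t)\geq\kappa tL^2$ by \eqref{low}. Thus $c\leq p\leq C$ in a strip $S=[0,\delta]\times[\tau,T_1]$, with $\delta\leq L(0)/2$.

\medskip
\noindent\textbf{Upper bound on $q$.} Take $\theta=t-\tau$. In $S$ we have $\Mc X_\theta\leq C$, $\Mc Z_\delta\geq c$ and $4w\leq Z_\delta\leq C$. On the parabolic boundary of $S$, $X_\theta\leq Cw$. Indeed, $X_\theta=2w$ for $t=\tau$ and for $\psi=0$, while (P2) and \eqref{low} apply on $\psi=\delta$. The maximum principle gives $X_\theta\leq CZ_\delta$ in $S$. Thus $q\leq C$ in $S$ for $t\geq2\tau$.

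For these times $w_{\psi\psi}\leq C\psi^{-1/2}$. Consequently
$$
\psi p-w=-\eps+\int_0^\psi\psi'\,w_{\psi\psi}(\psi',t)\,d\psi'\leq C\psi^{3/2}\leq w
$$
if $\psi\leq\delta'$, with $\delta'$ small. So $2w\leq Z_0\leq4w$ in $[0,\delta']\times[2\tau,T_1]$. We repeat the comparison in this strip, with $\theta=t-2\tau$ and with $Z_0$ in place of $Z_\delta$. It gives $q\leq Cw$ for $t\geq3\tau$. Since $\tau$ is arbitrary, \eqref{wall} follows.
\end{proof}

\section{The Dirichlet solution and uniqueness}

\begin{proof}[Proof of Proposition \ref{dir}]
By \eqref{low} and (P2), a subsequence of $w^\eps$ converges in $C^{2,1}_{\rm loc}$ to a positive solution $w$. By \eqref{up} and \eqref{init}, $w$ takes its boundary and initial values continuously. Lemma \ref{der} gives \eqref{semi} and \eqref{wall}. Lemma \ref{comp} gives uniqueness, which allows us to let $T_1\uparrow T$.

For an inflow profile, $w_0\sim2v_0'(0)\psi$ as $\psi\to0$. Hence $w_0$ lies above \eqref{low0} for small $\kappa$, and so does $w$.
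\end{proof}

\begin{proof}[Proof of Proposition \ref{adm}]
\textbf{The moment inequality.} No bound on $V$ near $z=0$ is available yet, so we work with a smaller solution. Let $U$ be the Dirichlet solution that starts at time $t_0$ from a continuous, compactly supported $U_0$ with $0\leq U_0\leq V(\cdot,t_0)$. Lemma \ref{comp} gives $U\leq V$. Hence $U$ satisfies \eqref{far} for $t_0<t<T_1$.

By \eqref{convex}, $\p_z(U^2)$ is bounded near $z=0$, locally uniformly in $t>t_0$, and has a nonnegative limit as $z\to0$. A positive limit would make $1/U$ integrable. The limit is therefore zero for each $t\in(t_0,T_1)$.

Let $J(t)=\int_\sigma^{L(t)}(\psi-\sigma)^3U\,d\psi$. Multiply $\Nc U=0$ by $(\psi-\sigma)^3$, and integrate over $\sigma<\psi<L(t)-r$ and $t'<t<t''$, where $t_0<t'<t''<T_1$. The boundary terms at $\psi=\sigma$ vanish. Those at $z=r$ tend to zero with $r$, by dominated convergence. Discarding the nonnegative source, we get
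$$
J(t'')-J(t')\geq3\int_{t'}^{t''}\!\!\int_\sigma^{L}(\psi-\sigma)U^2\,d\psi\,dt\geq18\int_{t'}^{t''}\frac{J^2}{(L-\sigma)^6}\,dt .
$$
The last step is the Cauchy--Schwarz inequality. Since $J$ is finite and continuous on $[t_0,T_1)$, integration gives $18J(t_0)\int_{t_0}^{T_1}(L-\sigma)^{-6}dt\leq1$. Letting $U_0\uparrow V(\cdot,t_0)$ proves \eqref{moment}.

For \eqref{mass}, take $\sigma=L(t_0)-2r$, and restrict the two integrals in \eqref{moment} to $z<r$ and to $t<t_0+r$.

\medskip
\noindent\textbf{Identification of $V$.} Fix $T_2<T_1$, and use the variables $(z,t)$, with $t\leq T_2$. For small $r$, let $\varphi(z)\in[0,1]$ be a smooth cut-off supported in $(r/2,3r)$ and equal to $1$ on $[r,2r]$, with $r|\varphi'|+r^2|\varphi''|\leq C$. Put
$$
e(t)=\int V^2\varphi^6dz,\qquad M(t)=\max_zV\varphi^2 .
$$
In these variables, $(V^2)_t+\ell(V^2)_z=V(V^2)_{zz}+2gz$. Since $\int_0^{3r}V\,dz\leq Cr^2$ by \eqref{mass},
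\begin{align*}
e'+2\int VV_z^2\varphi^6&=\frac23\int V^3(\varphi^6)''+\ell\int V^2(\varphi^6)'+2g\int z\varphi^6\\
&\leq C(M^2+rM+r^2).
\end{align*}
The same bound on $\int_0^{3r}V\,dz$ gives
$$
M^3\leq3r\int\big(\p_z(V^{3/2}\varphi^3)\big)^2\leq Cr\Big(\int VV_z^2\varphi^6+M^2\Big).
$$
By Young's inequality, $e'\leq-cM^3/r+C(M^2+rM+r^2)\leq C'r^2$.

Since $V[z,0]\to0$, we have $e(0)=o(r)$. Hence $\int_r^{2r}V^2dz=o(r)$ uniformly for $t\leq T_2$. Summing over dyadic intervals gives $\int_0^rV^2dz=o(r)$, uniformly as well. So \eqref{lateral} holds for $V$ and the Dirichlet solution with the same datum, taken in either order. By Lemma \ref{comp}, they coincide.
\end{proof}

\begin{coro}\label{closed}
Let $V_0$ and $V_0^n$ come from inflow profiles, with $\int(V_0-V_0^n)_+\,d\psi\to0$. If $T^*(V_0^n)\geq T_1$ for all $n$, then $T^*(V_0)\geq T_1$. In particular, $T^*$ is a nonincreasing function of $V_0$.
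\end{coro}

\begin{proof}
By Lemma \ref{comp}, the Dirichlet solutions satisfy $\int(U-U_n)_+\,d\psi\to0$ at each time. So $U$ inherits \eqref{mass} from the $U_n$, and this implies \eqref{far}.
\end{proof}

\section{Behaviour at the outer boundary and proofs of the theorems}

\subsection{Barriers}

For a function $K(z,t)>0$, with $K_t$ taken at fixed $z$, a direct computation gives
\be\label{NK}
\Nc(zK)=-H(K,t)+zK_t+(\ell-4K)zK_z-z^2(K_z^2+KK_{zz}),
\ee
where
$$
H(K,t)=K^2-\ell K+\frac gK=\frac{P_y(K)}{\nu^2K}.
$$
When $\Lambda\geq\Lambda_c$, we have $\ell=b+g/b^2$ and $b^3\geq m^3=2g$. Therefore
\be\label{atb}
4b-\ell\geq\tfrac52b,\qquad\p_KH(b,t)=b-2g/b^2\geq0,
\ee
and the last inequality is strict if $a<b$.

In the next two lemmas, $V$ is positive and continuous on $R=\{0<z\leq\delta,\ t_0\leq t\leq t_1\}$, and is a $C^{2,1}$ solution of \eqref{vm} in its interior. No sign is assumed for $\ell$ or $L$. We write $s=t-t_0$ and
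$$
\Theta_\gamma=(1+s/z)^\gamma,\qquad|\gamma|<1 .
$$
Then
\be\label{Theta}
z|\p_t\Theta_\gamma|+z|\p_z\Theta_\gamma|+z^2|\p_z^2\Theta_\gamma|\leq3|\gamma|\,\Theta_\gamma .
\ee

\begin{lemma}\label{relax}
\begin{enumerate}[(a)]
\item If $H(\cdot,t_1)>0$ on $(0,k_1]$, then $\liminf_{z\to0}V[z,t_1]/z\geq k_1$. In particular this lower limit is always positive, and it is at least $a(t_1)$ if $\Lambda(t_1)\geq\Lambda_c$.
\item If $\Lambda(t_1)\geq\Lambda_c$ and $V\leq kz$ in $R$ for a constant $k<b(t_1)$, then $V[z,t_1]/z\to a(t_1)$ as $z\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $K=\kappa\sqrt s$, \eqref{NK} gives $K\Nc(zK)=-K^3+\ell K^2-g+\kappa^2z/2$. For small $\kappa$ this is negative, and $zK\leq V$ on $z=\delta$. Hence $V\geq\kappa\sqrt s\,z$ in $R$.

After moving $t_0$ towards $t_1$, we may therefore assume that $V\geq2k_0z$ in $R$ for some $k_0\in(0,k_1)$, and that $H\geq c>0$ on $[k_0,k_1]\times[t_0,t_1]$. Set
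\be\label{interp}
K=k_1+(k_0-k_1)\Theta_{-\gamma},\qquad\gamma>0 .
\ee
This function lies between $k_0$ and $k_1$, and equals $k_0$ at $t=t_0$. On $z=\delta$, it tends uniformly to $k_0$ as $\gamma\to0$. By \eqref{NK} and \eqref{Theta}, $\Nc(zK)=-H(K,t)+O(\gamma)$. For small $\gamma$, Lemma \ref{comp} thus gives $V\geq zK$. Finally, $K(z,t_1)\to k_1$ as $z\to0$.

(b) By (a), $a(t_1)\leq k<b(t_1)$. Choose $k_0\in(k,b(t_1))$ and any $k_1\in(a(t_1),k_0)$. If $t_0$ is close to $t_1$, then $H\leq-c$ on $[k_1,k_0]\times[t_0,t_1]$. For small $\gamma$, \eqref{interp} now gives a super-solution $zK\geq V$. Hence $\limsup_{z\to0}V[z,t_1]/z\leq k_1$. We let $k_1\downarrow a(t_1)$ and use (a).
\end{proof}

\begin{lemma}\label{steep}
Suppose that $\liminf_{z\to0}V[z,t_0]/z>k>0$ and that $H(\cdot,t_0)>0$ on $[k,\infty)$. Then \eqref{far} fails for all $t>t_0$ close to $t_0$.
\end{lemma}

\begin{proof}
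Reduce $\delta$ so that $V[z,t_0]>kz$ on $(0,\delta]$. Reduce $t_1$ so that $H(K,t)\geq c(K+K^2)$ for all $K\geq k$ and $t\in[t_0,t_1]$. For $K=k\Theta_\gamma$, \eqref{NK} and \eqref{Theta} give
$$
\Nc(zK)\leq(-c+C\gamma)(K+K^2)\leq0
$$
if $\gamma>0$ is small. By continuity, $zK\leq V$ on $z=\delta$ after a further reduction of $t_1$. Also $zK\to0$ uniformly as $z\to0$. Lemma \ref{comp} yields $V\geq zK\geq ks^\gamma z^{1-\gamma}$. So $1/V$ is integrable at $z=0$ when $s>0$.
\end{proof}

\subsection{The threshold and local existence}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Replacing $\psi(\xi,y)$, $\psi^0(y)$, $\nu(y)$ by $-\psi(\xi,-y)$, $-\psi^0(-y)$, $\nu(-y)$ preserves the equation, replaces $\Lambda(y)$ by $\Lambda(-y)$, and changes the sign of $v$. So we may assume $v>0$. Over any compact subinterval of $I$, the function $V$ is then defined for small $z>0$ and satisfies \eqref{far}.

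Suppose that $\Lambda<\Lambda_c$ at some time $t_*$. Then $H(\cdot,t_*)>0$ on $(0,\infty)$. Lemma \ref{relax}(a), on an interval ending at $t_*$, gives $\liminf_{z\to0}V[z,t_*]/z>0$. Lemma \ref{steep}, on an interval starting at $t_*$, then contradicts \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Corollary \ref{equiv} gives $Y^*$, uniqueness and (iii). Statement (ii) is Lemma \ref{steep}, applied to the Dirichlet solution $U$ with $k$ slightly larger than $b(0)$.

To prove (i), we first choose a function $k(t)$. If $\Lambda(0)=\Lambda_c$, let $k=m$. If $\Lambda(0)>\Lambda_c$, the root $b$ is simple, hence $C^1$ near $0$, and we let $k(t)=b(0)-(1+|b'(0)|)t$. In both cases $k$ is $C^1$ and $k(0)=b(0)$. For small $t>0$ we have $H(k(t),t)\leq0$, and either $k(t)<b(t)$ or $k(t)=a(t)$.

Set $K=k(t)-Az$. By the mean value theorem, $-H(K,t)\geq Az\,\p_KH(\tilde K,t)$ for some $\tilde K\in[K,k(t)]$. So \eqref{NK} gives
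$$
z^{-1}\Nc(zK)\geq k'(t)+A\big(\p_KH(\tilde K,t)+4K-\ell\big)-A^2z .
$$
By \eqref{atb}, the limit of the right-hand side as $(z,t)\to(0,0)$ is at least $k'(0)+\frac52Ab(0)$. Fix $A>0$ so that this number is positive. Then $zK$ is a super-solution for small $z$ and $t$.

By hypothesis, $U[z,0]<zK(z,0)$ on $(0,\delta]$ for small $\delta$. By continuity, the inequality persists on $z=\delta$ for a short time. Lemma \ref{comp} gives $U\leq zK\leq k(t)z$ for $z\leq\delta$ and small $t$. Hence $T^*>0$. The asymptotics \eqref{asym} follow from Lemma \ref{relax}(b) where $k<b$, and from Lemma \ref{relax}(a) where $k=a$.

For (iv), note that \eqref{wall} holds on a neighbourhood of $T^*$, which gives the bound on $\p_\xi v$. If we had $\limsup_{z\to0}U[z,T^*]/z<b(T^*)$, the preceding argument, started at $T^*$, would extend \eqref{far} beyond $T^*$. So this upper limit is at least $b(T^*)$, and the claim follows from the continuity of $U$.
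\end{proof}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{th:glob}]
In the variable $t$, \eqref{condk} reads $H(k,t)+L\,(k_t)_-\leq0$. Hence $\Nc(kz)=-H(k,t)+zk_t\geq0$ almost everywhere in $D$. Lemma \ref{comp} gives $U\leq kz$, so $T^*=T$.

\medskip
\noindent\textbf{Asymptotics.} We have $a\leq k\leq b$. Lemma \ref{relax} gives \eqref{asym} at a time $t_1>0$ unless $k(t_1)=b(t_1)>a(t_1)$. Consider this remaining case. The function $\Delta=k^2z^2-U^2\geq0$ satisfies
$$
\Delta_t-U\Delta_{\psi\psi}\geq2k^2(kz-U)\geq0
$$
almost everywhere, and it is positive near the wall. By the strong maximum principle, which holds for $W^{2,1}_{\infty,\rm loc}$ super-solutions, $U<kz$ in $D$.

Let $b_1=b(t_1)$, let $\delta$ be small, and put $t_0=t_1-\delta/b_1$. In $R$, set
$$
K=k(t)-\eta\,(z+b_1s-\delta/2).
$$
For small $\eta>0$, we have $U\leq zK$ on the parabolic boundary of $R$. Indeed, $K\geq k$ when $s=0$ and $z\leq\delta/2$, while $kz-U$ has a positive minimum on $R\cap\{z\geq\delta/2\}$.

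At a point where $U>zK$, we have $K<k(t)$, and both numbers are close to $b_1$. By \eqref{atb}, $H(K,t)\leq H(k(t),t)$ there, and
$$
\Nc(zK)\geq\Nc(kz)+\eta z\,(4K-\ell-b_1-\eta z)\geq0 .
$$
Lemma \ref{comp} gives $U\leq zK$ in $R$. In particular $U\leq(k(t)-\eta\delta/4)z$ for $z\leq\delta$ and $t\leq t_1$ close to $t_1$. Lemma \ref{relax}(b) now applies.

\medskip
\noindent\textbf{The two special cases.} For (b), take $k=m$. Then $P_y(m)=2^{2/3}(\Lambda_c-\Lambda)$ and $m(m')_-=\frac23\,2^{2/3}\nu^{-7/3}(\nu')_+$, which gives \eqref{condk}.

For (a), fix $Y_1<Y$, and let $M$ be a Lipschitz constant of $m$ on $[0,Y_1]$. Set
$$
k(y)=\max\Big(\inf b,\ \max_{0\leq y'\leq Y_1}\big(a(y')-M(y'-y)_+\big)\Big).
$$
This function is Lipschitz and nondecreasing, and $k\geq a$. We also have $k\leq b$. For $y'\leq y$ this follows from \eqref{order}. For $y'>y$ it follows from $a(y')-M(y'-y)\leq m(y)\leq b(y)$. So \eqref{condk} holds on $[0,Y_1)$, and we let $Y_1\uparrow Y$.
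\end{proof}

\subsection{Breakdown}

\begin{proof}[Proof of Theorem \ref{th:break}]
(i) This is \eqref{moment} with $t_0=\sigma=0$, since $d\psi=v_0\,d\xi$ and $dt=\nu\,dy/\lambda_0$.

(ii) Near $\psi=0$, define $V_0$ by the profile $\xi-\psi^0(0)\xi^2/(2\nu(0)^2)$. Extend it smoothly to $(0,L(0))$, with $0<V_0\leq kz$ and with $V_0=kz$ for small $z$. By Theorem \ref{th:loc}(ii), $T^*(V_0)=0$.

For large $n$, modify $V_0$ smoothly on $\{z<2/n\}$ to obtain $V_0^n$, with $0<V_0^n\leq kz$ and $V_0^n=a(0)z$ for $z<1/n$. The corresponding profiles are smooth and are exact exponentials for large $\xi$. They lie in $W^{2,\infty}$ and satisfy \eqref{DPdata}. Since $V_0^n\to V_0$ in $L^1$, Corollary \ref{closed} forces $T^*(V_0^n)\to0$.

(iii) The profile $\mu v_0(\mu\xi)$ corresponds to $\mu V_0$. By Corollary \ref{closed}, the set of $\mu>0$ for which $T^*=T$ is closed in $(0,\infty)$ and stable under decreasing $\mu$. It contains all small $\mu$ by Theorem \ref{th:glob}(a), and it is bounded by \eqref{life}.
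\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coast}]
Here $a=\hat a\nu^{-2/3}$ and $b=\hat b\nu^{-2/3}$. In case (i), Theorem \ref{th:glob} applies with $k\equiv\hat a$.

In case (ii), suppose that there are $h_n\to0$, corresponding coasts, and solutions $V_n$ that are admissible for $y<2$. Let $t_*$ and $t_n$ be the times corresponding to $y=1$ and $y=1+h_n$. The coefficients do not depend on $n$ up to time $t_*$. Moreover $t_n\to t_*$, and $L_n(t_n)\to L_*:=L(t_*)$ from above.

Let $W$ be the value at time $t_*$ of the Dirichlet solution with zero initial datum. It does not depend on $n$. By Lemmas \ref{comp} and \ref{relax}(a),
\be\label{Wsteep}
V_n(\cdot,t_*)\geq W,\qquad\liminf_{z\to0}W[z]/z\geq\hat a>\hat bN^{-2/3}.
\ee
We start the barriers $f^-$ of \eqref{init} at time $t_*$, with $w_0=W^2$. They are sub-solutions for every $n$. They show that $\liminf_nV_n[z,t_n]\geq W[z]$ for each $z\in(0,L_*)$. By dominated convergence,
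$$
\int_0^{L_*}\big(W[z]-V_n[z,t_n]\big)_+dz\to0 .
$$

After $t_n$, the coefficients $g$ and $\ell$ are constants independent of $n$. In the variables $z$ and $s=t-t_n$, the $V_n$ therefore solve one and the same equation, at least for $0<s<N/(2\lambda_0)$ when $n$ is large. Let $\tilde U$ be the Dirichlet solution of this equation in $\{0<z<L_*+\ell s\}$, with datum $W$. Its domain is contained in that of each $V_n$.

Lemma \ref{comp} gives $\int(\tilde U-V_n)_+\,dz\to0$ for each $s$. The bound \eqref{mass} for $V_n$ is uniform in $n$, so it passes to $\tilde U$. Hence $\tilde U$ satisfies \eqref{far} for $0<s<N/(2\lambda_0)$. But $\hat bN^{-2/3}$ is the largest root of $H$ for these coefficients, so this contradicts \eqref{Wsteep} and Lemma \ref{steep}.
\end{proof}

\end{document}
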